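\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\TT{\mathbb{T}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cX{\mathcal{X}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{A disproof of Pal\'asti's conjecture\\ on the random parking of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit cubes are parked at random, parallel to the axes, in a large
$d$-dimensional box until no room is left. Pal\'asti conjectured in
1960 that the limiting density is the $d$th power of R\'enyi's parking
constant $0.7475\dots$. We disprove this: for all large $d$ the density
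lies between $(1-o(1))2^{-d}d\log d$ and $0.74^d$. Simulations in low
dimensions had suggested a failure in the opposite direction. The proof
follows the process, in spite of a linear instability, until the free
space has broken into sparse holes, and then bounds the number of later
cubes by an eigenvalue argument.
\end{abstract}

\paragraph{Introduction.}
Let $N_d(x)$ be the number of unit cubes that end up in $[0,x]^d$ when
axis-parallel cubes are parked one after another, each uniformly among
the positions that overlap no earlier cube, until no position is left.
The \emph{jamming density}
\[
  \theta_d:=\lim_{x\to\infty}x^{-d}\,\EE N_d(x)
\]
exists in every dimension \cite{Pen}. R\'enyi \cite{Ren} found
$\theta_1=0.7475979\dots$, and Pal\'asti \cite{Pal} conjectured that
\begin{equation}\label{pal}
  \theta_d=\theta_1^d .
\end{equation}

Fuchs, Hwang, Itoh and Mahmoud \cite{FHIM} recall the lattice version
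of this problem and note how little has been proved beyond dimension
one. They solve a ``corner preference'' variant, in which every car
reduces the problem to one of lower dimension. The unrestricted process
has no such recursion, and it is the one treated here. We show that
\eqref{pal} fails, by an exponential factor, in all large dimensions.

\paragraph{Earlier work.}
A proof of \eqref{pal} claimed by Weiner \cite{Wei} was not accepted
\cite{TP}. Simulations \cite{BS,BZV} and series expansions \cite{BHM}
indicate that $\theta_d$ is slightly \emph{larger} than $\theta_1^d$
for $d=2,3,4$; for instance $\theta_2\approx0.5620$, while
$\theta_1^2\approx0.5589$. The inequality $\theta_d>\theta_1^d$ was
therefore expected in general \cite{DI}; see \cite{Eva} for a survey.
We know of no rigorous disproof of \eqref{pal} in any dimension, and of
no earlier proof that $\theta_d\to0$.

\paragraph{The jamming density.}
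\begin{thm}\label{thm1}
For all sufficiently large $d$,
\[
  (1-o(1))\,\frac{d\log d}{2^d}\le\theta_d\le0.74^d .
\]
In particular, $\theta_d/\theta_1^d\to0$ exponentially fast.
\end{thm}

The lower bound comes from a description of the kinetics. Let
$\theta_d(\tau)$ be the limiting density when only a Poisson sample of
positions, with $\tau$ points per unit volume, is tried.

\begin{thm}\label{thm2}
Uniformly for $1\le2^d\tau\le d^d$, we have
$\theta_d(\tau)=(1+o(1))\,2^{-d}\log(1+2^d\tau)$.
\end{thm}

We expect the lower bound in Theorem~\ref{thm1} to be the true order of
$\theta_d$, but we do not prove this. The dimensions covered by our
proof are very large, and the case $d=2$ of \eqref{pal} is not decided.

\paragraph{Outline of proof.}
Scale space so that the set of positions excluded by one cube has
volume one, and measure time logarithmically. If the available
positions stay evenly spread, cubes land at unit rate per unit volume
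until time about $d\log d$. There are three difficulties.

First, the even state is unstable. The Fourier transform of a cube
takes the value $-0.2172\dots$, so some modes grow like $e^{0.2172t}$
and their variance is multiplied by about $d^{0.435d}$. These modes
are averages over a volume $d^{d/2}$, however, and $0.435<1/2$. We make
this rigorous through a Bochner-type identity (Lemma~\ref{smooth}).

Second, the available set breaks into holes. At time $t$ there are
about $t^de^{-t}$ holes per unit volume, and a typical available point
lies in a hole of volume about $t^{-d}e^{(1-\gamma)d}$, where $\gamma$
is Euler's constant. Averaging works until single holes carry much of
the arrival rate. At that time about $e^{(1-\gamma)d}\approx1.526^d$
holes per unit volume remain.

Third, \eqref{pal} requires $(2\theta_1)^d\approx1.495^d$ cubes per unit
volume, so counting holes is not quite enough. An eigenvalue argument in
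the manner of Hoffman's ratio bound shows that only a fraction
$e^{-0.034d}$ of the holes can be filled (Proposition~\ref{last}).

Martingale analyses of related greedy processes appear in \cite{BB,Kee}
for matchings and in \cite{CJMS} for sphere packings. Our Bochner
identity is an irreversible analogue of those in \cite{BCDP,KKO}. The
least eigenvalue plays a similar role for the hard-core model in
\cite{CCCYZ,GJMPPS}. Two general martingale lemmas are deferred to the
Appendix.

\paragraph{Notation.}
Throughout, $d$ is large, $C$ is an absolute constant that may change
from line to line, and $X\lesssim Y$ means $X\le d^CY$. From now on
cubes have side $1/2$ and are identified with their centres. Thus $y$
and $z$ overlap when $z\in B(y):=y+(-\frac12,\frac12)^d$. Distances are
$\ell_1$-distances unless stated otherwise. The ball $\Lambda_r$ of
radius $r$ has volume at most $(2er/d)^d$, and
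\[
  |B(y)\cap B(z)|=\prod_i(1-|y_i-z_i|)_+\le e^{-\|y-z\|}.
\]
We write $u(E):=\int_Eu$ and $Ku(y):=u(B(y))$, and we identify $K^j$
with its convolution kernel.

We work on the torus $\TT$ of side $d^2$ and volume $V=d^{2d}$. Points
arrive according to a Poisson process of intensity $e^t\,dy\,dt$,
$t\ge0$, and a point becomes a cube if it overlaps no earlier cube. Let
$A_t$ be the closed set of available positions, $F_t:=e^t1_{A_t}$, and
$\cF_t$ the history. Put
\begin{gather*}
  \ve=10^{-4},\quad h=\ve^2/10,\quad \omega=e^{-hd},\quad
  \eta=\omega^{1/3},\quad \varpi=e^{-d\log^3d},\\
  r_0=\log^2d,\quad r_1=\log^5d,\quad M=\lceil d^{0.99}\rceil .
\end{gather*}
Define $T\sim d\log d$, $T_0$ and $\omega_0$ by
\[
  T^de^{-T}=e^{(1-\gamma+\ve)d},\qquad T_0=T-d(\log\log d)^2,\qquad
  \omega_0=e^{-(T-T_0)/2}.
\]
For $r\le\log^{10}d$ we have $e^T|\Lambda_r|\le(\log d)^{Cd}$ and
$e^{T_0}|\Lambda_r|\le\omega_0$.

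A \emph{box} is a product of intervals of length at most $1+1/d$. By a
volume comparison, at most $8^d$ cubes lie within distance $hd$ of a
box. Note that $8^d|\Lambda_{hd}|\le\omega/4$. A \emph{cell} is a closed
cube of the grid of side $\ell:=1/(d\lceil\sqrt{\log d}\,\rceil)$.

We use two facts about the greedy independent set of a finite graph
whose vertices arrive in uniformly random order.
\begin{itemize}
\item[(G1)] Deleting a given vertex changes the status of at most one
vertex in expectation \cite[Theorem~1]{CHK}.
\item[(G2)] A \emph{dependency path} is a path with increasing arrival
times whose vertices are alternately accepted and rejected, each
rejected vertex following its first accepted neighbour. If the graph
has at most $n$ vertices, then with probability at least $1-1/n$ all
dependency paths have length $O(\log n)$ \cite[Section~2]{FN}. (Add
isolated vertices to reach exactly $n$.)
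\end{itemize}
By (G2), outside probability $2\varpi$ all dependency paths formed by
time $T$ have at most $Cd\log^3d$ vertices. If some arrivals are
deleted, then tracing backwards shows that every vertex whose status
changes ends a dependency path of the original process that starts at a
deleted vertex.

\paragraph{Weights and a stopping time.}
Consider the points of $A_{T_0}$ together with the cubes present at
time $T_0$, and link two of them if their distance is at most $r_1$.
The components are called \emph{clusters}. A cluster is \emph{simple}
if it contains no cube and has diameter less than $1/2$. A cube landing
in a simple cluster blocks all of it. A cluster is \emph{good} if it is
simple and has volume at most $\omega e^{-T}$, and \emph{bad} otherwise.

A point of $A_t$ is \emph{active} at time $t$ if $t<T_0$ or if it lies
in a good cluster. Let $f_t$ be the restriction of $F_t$ to the active
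points. A cube is \emph{regular} if it lands at an active point, so the
regular cubes have intensity $f_t$. While $y$ is active, give it the
weight
\[
  g_t(y):=\exp\int_0^tKf_s(y)\,ds .
\]
If $y$ stops being active because a regular cube blocks it, the weight
drops to $0$. If it stops for another reason, the weight is frozen. Then
$g_t(y)$ is a martingale, and $g$ is a weight system in the sense of the
Appendix.

Let $\cR_t$ be the set of active points with no cube within distance
$hd$. Define $W_t$ by $W_0=0$ and
\[
  \partial_tW=Kf-1\ \text{ on }\cR_t,\qquad
  \partial_tW=-K(gW)\ \text{ off }\cR_t .
\]
Since $\cR_t$ decreases, $f=ge^{-W}$ on $\cR_t$. Let $\chi_t(Q)$ be the
maximum of $|Q\cap B(z)|$ over the cubes $z$ present at time $t$. Put
$n_t=d^6$ for $t<T_0$ and $n_t=e^{\log^4d}$ for $t\ge T_0$. Let $\sigma$
be the first time at which one of the following fails, for some box $Q$:
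\begin{itemize}
\item[(C1)] $g_t(Q)\le2|Q|+d^{21}\omega$;
\item[(C2)] $-\eta-n_t\chi_t(Q)\le g_t(Q)-|Q|\le\eta$;
\item[(C3)] $g_t(Q\setminus\cR_t)\le\eta+n_t\chi_t(Q)$;
\item[(C4)] $\|W_t\|_\infty\le\eta^{2/3}$.
\end{itemize}
Our first goal is to show that $\sigma>T$ with overwhelming probability.

Let $t<\sigma\wedge T$. From
$f_t(Q)\ge e^{-\|W_t\|_\infty}g_t(Q\cap\cR_t)$ we get
\begin{equation}\label{low}
  f_t(Q)\ge|Q|-d^{-50}\qquad\text{if }\chi_t(Q)\le
  \begin{cases}e^{-r_0},&t<T_0,\\ e^{-r_1},&t\ge T_0.\end{cases}
\end{equation}
Let $\cD_t$ be the set of points within distance $r_0$ of a cube if
$t<T_0$, and let $\cD_t=\emptyset$ otherwise. For active $y\notin\cD_t$,
the bound \eqref{low} applies to $B(y)$ throughout $[0,t]$. Hence
$f_t\le(1+d^{-48})g_t$ off $\cD_t$. Since
$F_t(Q\cap\cD_t)\le8^d\omega_0$,
\begin{equation}\label{up}
  f_t(Q)\le(1+d^{-48})g_t(Q)+8^d\omega_0\le|Q|+d^{-40}.
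\end{equation}
This gives $g_t\le2f_t$ at active points, and $g_t\le2e^t$ everywhere.
Finally,
\[
  \int_Q|B(y)\cap B(y')|\,g_t(y')\,dy'
  =\int_{B(y)}g_t(Q\cap B(v))\,dv\le4(3/4)^d+d^{21}\omega
\]
by (C1). Therefore, for all $y$, all boxes $Q$ and all
$s,t<\sigma\wedge T$,
\begin{equation}\label{codeg}
  \int_Q(1+g_s)\bigl(B(y)\cap B(y')\bigr)\,(1+g_t(y'))\,dy'
  \lesssim\omega .
\end{equation}

\paragraph{The holes.}
Let $D$ be a deterministic space-time set. The indicator that no regular
cube has yet landed in $D$, multiplied by the exponential of the
integral of $f$ over the part of $D$ seen so far, is a martingale.
Tilting by it only suppresses the regular cubes in $D$. Consider the
event that $D$ receives no regular cube, that $\iint_Df\ge\lambda$, and
that distinct cubes land in given sets $E_1,\dots,E_k$ at times $s<T_0$
with $f_s(E_j)\le a_j$. Its probability is therefore at most
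\begin{equation}\label{basic}
  e^{-\lambda}\prod_{j\le k}T_0a_j .
\end{equation}
The same holds conditionally on the past. It also holds after adding
deterministic arrivals, provided these are not counted. By Mecke's
formula, a sum over arrivals $(z,s)$ becomes an integral against
$e^s\,dz\,ds$ in which $(z,s)$ is such an added arrival.

A \emph{pattern} specifies
\begin{itemize}
\item at most two added arrivals;
\item an empty set $D$, made of $O(d^2)$ products of a box and a time
interval in $[0,T_0)$, on which \eqref{low} applies;
\item at most $2d$ occupied sets $E_j$, each a union of $O(d)$ boxes
and of volume at most some $v_j\ge d^{-5}$.
\end{itemize}
Its \emph{cost} is $e^{-|D|}\prod_jT_0v_j$. The cost of an event is the
sum, or integral, of the costs of patterns that cover it. Our patterns
are built around a few points, and every box used is centred within
bounded distance of a unit box around one of them, in which it is
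essentially contained. Take $n\le d^4$ patterns such that the points of
different patterns are at least $r_0$ apart. Boxes from different
patterns then meet in $f$-mass at most $2d^{-40}$. By \eqref{low},
\eqref{up} and \eqref{basic}, \emph{costs multiply}: the probability
that all the patterns occur, with distinct cubes, and that
$\sigma\ge T_0$, is at most $2^n$ times the product of their costs.

\begin{lmm}\label{holes}
\begin{itemize}
\item[(a)] Outside probability $\varpi$, if $\sigma\ge T_0$, then every
cluster has diameter at most $\log^9d$ and has room for at most
$e^{C\log^3d}$ cubes.
\item[(b)] Fix $n\le d^4$ points $y_i$, times $t_i\in[T_0,T]$ and a set
$I$ of indices. The probability that $\sigma\ge\max t_i$, that each
$y_i$ is available until $t_i$, and that the $y_i$ lie in distinct
clusters, which are bad for $i\in I$, is at most
$C^n\omega^{|I|}e^{-\sum t_i}$. This remains true if arrivals after
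$T_0$ are added.
\item[(c)] The probability that $\sigma\ge T_0$ and a given cell meets a
non-simple cluster is at most $2d^{-6d/5}$.
\item[(d)] The probability that $\sigma\ge T_0$ and $n\le2\log^2d$ given
cells meet distinct simple clusters is at most
$\bigl(e^{-T_0+o(d)}(T\ell)^d\bigr)^n$.
\end{itemize}
\end{lmm}

\begin{proof}
Let $b$ be a point or a cell, and put $B_b:=\bigcap_{y\in b}B(y)$. Then
$|B_b|\ge1-d\ell=1-o(1)$. Call $b$ \emph{free} if it meets $A_{T_0}$; in
that case $B_b$ is empty until $T_0$. If, in addition, no cube lies
within $2r_0$ of $b$, the cost is $e^{-T_0|B_b|}$.

\emph{A nearby cube.} Suppose that $b$ is free and that a cube $z$ lands
within $r_1+1$ of $b$ at a time $\zeta<T_0$. Replacing $z$ if necessary,
we may assume that no earlier cube lies within $2r_0$ of $b$. Adding
$(z,\zeta)$ and keeping $B_b$ empty until $\zeta$ has total cost
$d^{-d+o(d)}$.

If another cube lands within $2r_0$ of $b$ or $z$ before $T_0/2$, adding
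it gives a further factor $d^{-d/2+o(d)}$. Otherwise, choose a
coordinate in which $z$ lies outside $B_b$. The half of $B(z)$ that
points away from $B_b$ is empty until $\zeta$. The part of $B_b$ that
$B(z)$ does not reach in this coordinate has volume at least $1/2-o(1)$
and is empty afterwards. Up to time $T_0/2$, \eqref{low} applies to
these sets, which gives a further factor $d^{-d/4+o(d)}$. The total cost
is thus $d^{-5d/4+o(d)}$.

\emph{Proof of (a).} Let $m=\lceil\log^3d\rceil$. A ball of radius
$\log^{10}d$ meets $d^{o(d)}$ cells, and a free cell costs at most
$d^{-d+o(d)}$ by the two cases above. So the ball contains $m$ free
cells at mutual distances at least $20r_0$ with probability at most
$d^{-dm/2}$. It receives $m$ arrivals before $T_0$ with probability at
most $\omega_0^m$. Take a union bound over $d^{Cd}$ centres. In every
ball of radius $\frac12\log^{10}d$, the available points and the cubes
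are then covered by $2m$ balls of radius $21r_0$. Hence clusters have
diameter at most $2m(r_1+42r_0)\le\log^9d$. A ball of radius $21r_0$
meets $d^{O(r_0)}$ cubes of a grid of side $1/2$ centred at its centre,
and each of these has room for only one centre. This proves (a).

\emph{Non-simple clusters.} Let $y\in b$ be an available point of a
non-simple cluster. That cluster contains a cube or an available point
$y'$ with $1/4\le\|y-y'\|\le r_1+1/4$. A cube costs $d^{-5d/4+o(d)}$.
Otherwise there are $d^{o(d)}$ choices for the cell $b'$ of $y'$. If $b$
or $b'$ has a cube within $2r_0$, the cost is again $d^{-5d/4+o(d)}$. If
not, $B_b\cup B_{b'}$ is empty until $T_0$ and has volume at least
$2-e^{-1/4}-o(1)>1.22$. The total cost is at most $d^{-6d/5}$, which
proves (c).

\emph{Bad simple clusters.} Let $y$ lie in a simple cluster
$\mathcal C$, and put $r_*=(\log d)^{-1/2}$. On each of the $2d$ faces of
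$B(y)$, erect an outer slab of depth about $2r_*$ and cut it into layers
of thickness $d^{-3}$. Let $X_i^{\pm}$ be $T_0$ times the outer depth of
the first layer that contains a cube at time $T_0$, or of the last layer
if none does. When several patterns are combined, we use here only cubes
that were not added and lie in no slab of another pattern. This keeps
the cubes distinct, and it changes the empty sets only by the negligible
overlaps noted above. Put
\[
  \Xi=\prod_i(X_i^++X_i^-),\qquad \Xi_0=e^{(1-\gamma+\ve/2)d}.
\]
If $\mathcal C$ is bad then, whatever the value of $\Xi$,
\begin{equation}\label{three}
  1\le\Bigl(\frac{\Xi}{\Xi_0}\Bigr)^{\ve/2}
  +\frac{e^T}{\omega}\int_{\mathcal C}1_{\|y'-y\|>r_*}\,dy'
  +\frac{e^T\Xi_0}{\omega\,\Xi}\int_{\mathcal C}1_{\|y'-y\|\le r_*}\,dy'.
\end{equation}
Keeping $B(y)$ empty costs $e^{-T_0}$. We bound the additional cost of
each term.

Summing costs over the layers treats the $X_i^\pm$ as independent
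standard exponential variables, rounded up, to within a factor $1+o(1)$
for each $i$. Since $\log\Gamma(2+a)\le(1-\gamma)a+a^2/2$ for $a\ge0$,
the first term costs $e^{-\ve^2d/8+o(d)}$.

For the other terms put $\xi=y'-y$. The set $B(y')\setminus B(y)$ is
empty and has volume at least $\|\xi\|(1-\|\xi\|/2)$. As $\|\xi\|<1/2$,
the second term costs at most
$e^T\omega^{-1}e^{-T_0r_*/4}(8/T_0)^d\le e^{-d}$.

For the third term let $x_i=T_0|\xi_i|$. Keeping $B(y')$ empty costs at
most $e^{-(1-r_*)\sum x_i}$. Consider the face towards which $\xi_i$
points. A cube at depth less than $|\xi_i|$ must avoid $B(y')$, which
leaves at most a fraction $r_*$ of its layer. The deeper layers are
disjoint from $B(y')$. So the corresponding variable has cost density at
most $r_*$ on $[0,x_i]$, and $e^{-(s-x_i)}$ at $s>x_i$. Let $U,U'$ be
independent standard exponential variables. Coordinate $i$ contributes
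to the cost of $1/\Xi$ a factor at most
\[
  (1+o(1))\,\EE\frac1{x_i+U+U'}+o(1)(1+x_i),
\]
because $\int_0^x\EE(s+U)^{-1}ds\le C(1+x)$ and the single layer that
straddles depth $|\xi_i|$ contributes $o(1)$. Now
\[
  2\int_0^\infty e^{-x}\,\EE\frac1{x+U+U'}\,dx=1 .
\]
Integration over $\xi$ therefore gives $T_0^{-d}e^{o(d)}$, and the third
term costs $e^{(h-\ve/2)d+o(d)}$. Altogether, a bad simple cluster at
$y$ costs at most $\omega e^{-T_0}$.

\emph{Proof of (b).} Each pattern above is built around points within
distance $1$ of the cluster of $y_i$, so the costs multiply. Now
condition on $\cF_{T_0}$. As long as a point $y_i$ of a simple cluster
is available, no cube lies within $r_1$ of it, and \eqref{low} applies
to $B(y_i)$. By \eqref{basic}, these points stay available until the
times $t_i$ with probability at most $2\exp(-\sum(t_i-T_0))$, the sum
being over these points. For the other points we use
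$d^{-6d/5}\le\omega e^{-T}$.

\emph{Proof of (d).} Let $y$ minimize $\sum_iy_i$ over the available
points of a cell. For each $i$, either $y_i$ is the lower endpoint of
the cell, or some cube $z$ has $z_i=y_i-1/2$ and $|z_j-y_j|<1/2$ for
$j\ne i$. Let $J$ be the set of indices of the second kind; their cubes
are distinct. Locate $y$ in a subcell $b$ of side $\ell'=\ell d^{-2}$.
Then $B_b$ is empty, and for each $i\in J$ a prescribed slab of volume
$(1+o(1))\ell'$ is occupied. The cost is at most
\[
  2e^{-T_0}\sum_J(\ell/\ell')^{|J|}\bigl((1+o(1))T\ell'\bigr)^{|J|}
  =e^{-T_0+o(d)}(T\ell)^d,
\]
since $T\ell\to\infty$. One cube might serve $j\ge2$ of the $n$ cells.
It then lies in a box of $f$-mass at most $e^{-r_1/2}$, by (C1) and
\eqref{up}. Allowing for this multiplies the bound by at most
$\exp\bigl(\sum_{j\le n}(nd)^jd^{4j}e^{-r_1/2}\bigr)=1+o(1)$.
\end{proof}

\paragraph{The first three conditions.}
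We turn Lemma~\ref{holes} into uniform bounds by a moment argument. Let
$\fm$ be a random measure on points of $A_{T_0}$, or on pairs of points
from different clusters. Suppose that the mass involving any one cluster
is at most $a$. Suppose also that the $n$-tuples involving no cluster
twice have expected $\fm^n$-mass at most $b^n$. If the total mass
$|\fm|$ exceeds $4na$, choosing the entries one at a time shows that
these tuples have mass at least $(|\fm|/2)^n$. Hence
\begin{equation}\label{mom}
  \PP(|\fm|>4na+x)\le(2b/x)^n .
\end{equation}

\begin{lmm}\label{first}
Outside probability $2\varpi$, for all $t\le\sigma\wedge T$, conditions
{\rm(C1)--(C3)} hold with room to spare, and $K^M(F_t-f_t)\le\eta$
everywhere.
\end{lmm}

\begin{proof}
Since $g$ and $F$ are at most $2e^T$, it suffices to treat boxes, balls
and points with coordinates in $e^{-d^{3/2}}\mathbb Z$, each with
failure probability at most $d^Ce^{-d^3}$.

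The active weight in a ball of radius $r_0$ is at most $2\omega_0$
before $T_0$, and at most $2\omega$ afterwards. Lemma~\ref{scalar} thus
gives (C1). It also shows that every ball of radius $hd$ has weight at
most $2|\Lambda_{hd}|+3d^{20}\omega$, with $\omega_0$ in place of
$\omega$ up to time $T_0$. Summing over $8^d$ balls, the points of $Q$
within $hd$ of a cube have weight at most $\omega$ up to time $T_0$.
This gives (C3) for $t<T_0$.

The martingale $g_t(Q)$ has only downward jumps. By \eqref{up} and
\eqref{codeg}, its predictable quadratic variation is $\lesssim\omega$.
Freedman's inequality gives the upper bound in (C2). For the lower bound
fix $\chi\in\{\omega,2\omega,4\omega,\dots\}$, $\chi\le2$, and keep only
the part of the martingale due to cubes $z$ with $|Q\cap B(z)|\le\chi$.
Its jumps are at most $2\chi+d^{21}\omega$ in size, so it stays above
$-d^5\chi-\eta/4$. The remaining part is nonnegative while
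$\chi_t(Q)\le\chi$. This proves (C2).

For $t\ge T_0$ we may assume the conclusion of Lemma~\ref{holes}(a). Let
$k\in T_0+\mathbb N$ satisfy $k\le\sigma\wedge T$. We apply \eqref{mom}
with $n=d^3$ and $x=6b$, taking $b$ from Lemma~\ref{holes}(b) and
Mecke's formula. We set $\fm=0$ where the bounds already obtained fail.
The weight in $Q\setminus\cR_t$ is carried by four kinds of points.
\begin{itemize}
\item Points within $hd$ of a cube that landed before $T_0$. Their
weight is at most $\omega$ at time $T_0$. By Lemma~\ref{scalar} it stays
$\lesssim\omega$.
\item Points of bad clusters, frozen at time $T_0$. Let $\fm$ be
$F_{T_0}$ restricted to such points of $Q$. Then $a=\omega_0$ and
$b=C\omega$.
\item Points $y$ frozen during $(k,k+1]$ by a cube $z$ in a bad cluster.
Give the pair $(y,z)$ mass $F_k(y)\,dy$, which bounds the frozen weight
up to a constant, and keep only those $z$ with $|Q\cap B(z)|\le\chi$.
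Then $a=e^{C\log^3d}(\chi+\omega)$ by (C1), and $b=C\omega$.
\item Points $y$ active at a time $t\in(k,k+1]$ and within $hd$ of a
cube $z$ that landed after $T_0$. Such a cube lies in another cluster.
Take the first one, and give $(y,z)$ mass $F_k(y)\,dy$. Then
$a=e^{C\log^3d}\omega$ and $b=CT|\Lambda_{hd}|$.
\end{itemize}
Summing these bounds, over $k$ as well for the third kind, gives (C3).

For the last assertion let $\fm=K^M(x-y)F_k(y)\,dy$ on the bad clusters.
Since $\|K^M\|_\infty\le(C/M)^{d/2}$, we can take $a=\omega$ and
$b=C\omega$. For $t\in[k,k+1)$ we have $F_t\le eF_k$.
\end{proof}

\paragraph{The spectrum.}
The weights are supported on a very thin set. They nevertheless leave
the spectrum of $K$ almost unchanged.

\begin{lmm}\label{spec}
Outside probability $\varpi$, for all $s,s',t<\sigma\wedge T$, the
following bounds hold for operators on $L^2(\TT)$:
\[
  g_t^{1/2}Kg_t^{1/2}\succeq-0.218,\qquad
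  \bigl\|(1+g_s)^{1/2}K(g_t-1)K(1+g_{s'})^{1/2}\bigr\|\le\omega^{1/9}.
\]
\end{lmm}

\begin{proof}
The eigenvalues of $K$ are $\prod_i\sin(\pi\xi_i)/(\pi\xi_i)\ge-0.2173$.
Discard those of modulus less than $e^{-d^2}$. This makes the rank at
most $e^{d^4}$ and changes each operator below by at most $e^{-d}$.

Put $G_t=1+\sum_{0\le j\le T+1}g_{j\wedge t}$, regarded as a weight
system on several copies of $\TT$. Then $1+g_s\le e^2G_t$ for $s\le t$.
Let $P_z$ be the projection onto the active points of $B(z)$. By (C1),
\eqref{codeg} and Schur's test,
\[
  \|G^{1/2}K\|+\|G^{1/2}KG^{1/2}\|\lesssim1,\qquad
  \|KG^{1/2}P_z\|+\|G^{1/2}KG^{1/2}P_z\|\lesssim\omega^{1/2}.
\]
The same bounds hold with $g$ in place of $G$. Lemma~\ref{matrix},
applied to $-K$ and $g$, gives the first assertion.

Write $K=K_0+KJK$, where $K_0$ keeps the eigenvalues of modulus less
than $\omega^{1/8}$ and $\|J\|\le\omega^{-1/8}$. Then
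$\|G^{1/2}K_0G^{1/2}P_z\|\lesssim\omega^{3/8}$. Lemma~\ref{matrix},
applied to $\pm K_0$, gives
$\|G^{1/2}K_0G^{1/2}\|\lesssim\omega^{1/8}$.

Next, $Z_t=K(g_t-1)K$ is a matrix martingale. Its jumps are $-\Delta_z$,
where $\Delta_z\succeq0$, $\|\Delta_z\|\lesssim\omega$ and
$\int f_t(z)\Delta_z\,dz\preceq2Kg_tK\preceq C$. By the Golden--Thompson
inequality, as in \cite{Tro}, the drift of $\tr e^{\pm\vartheta Z}$ is
at most $C\vartheta^2\sup_z\|\Delta_z\|\tr e^{\pm\vartheta Z}$, provided
$\vartheta\|\Delta_z\|\le1$. Taking $\vartheta=d^{-C}\omega^{-1/2}$
shows that $\|Z_t\|\lesssim\omega^{1/2}$ throughout, outside probability
$e^{-d^4}$.

Now expand both factors $K$ in the second assertion. The terms
containing $K_0$ are $\lesssim\omega^{1/8}$. The remaining term is
$\lesssim\|J\|^2\|Z_t\|\lesssim\omega^{1/4}$.
\end{proof}

\paragraph{Smooth averages.}
We first bound the range of influence after time $T_0$. Put
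$R=d\log^{14}d$. For $t\le T$, let $\cX$ be the event that some
dependency path, starting at a cube and made of arrivals in $(T_0,t]$,
has endpoints at Euclidean distance more than $R$.

\begin{lmm}\label{reach}
$\PP(\cX)\le\PP(\sigma<t)+4\varpi$.
\end{lmm}

\begin{proof}
Assume (G2) and Lemma~\ref{holes}(a). All vertices of the path lie in
$A_{T_0}$. Keep the first vertex, jump to the last vertex in the same
cluster, keep the next vertex, and continue. The kept vertices
$y_1,\dots,y_m$ lie in distinct clusters, and $m\le Cd\log^3d$.

The vertex $y_j$ is available until some time $a_j$ and arrives at time
$b_j$, where $a_1\le b_1\le a_2\le\cdots$. Round these times to
$T_0+\mathbb Z$. By Mecke's formula and Lemma~\ref{holes}(b), the sum
over all choices of times contributes at most $e^T(CT)^{2m}$.

If no jump is made at $y_j$, then $y_{j+1}\in B(y_j)$. If a jump is
made, then $y_{j+1}\in B(y_j)+\Lambda_r$ with $r=\log^9d$. This set has
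volume at most $e^{\sqrt d\,(r+2)}$, as one sees by integrating
$\exp(-\sqrt d\,\mathrm{dist}(\cdot,B(y_j)))$. In this case either the
cluster of $y_j$ is bad, or it is good and receives a second arrival.
Given $\cF_{T_0}$, adding that arrival contributes a factor at most
$\omega$. Either way we gain a factor $\omega$, which outweighs the
volume.

Each step is thus integrated against a measure of mass at most $2$ that
is invariant under sign changes of the coordinates. Its coordinates are
at most $2\log^9d$ in size. By the Gaussian tail bound for random signs,
the sequences with total displacement more than $R/2$ form a fraction at
most
\[
  2^d\exp\bigl(-R^2/(Cm\log^{18}d)\bigr)\le e^{-d\log^6d}.
\]
This outweighs the factor $Ve^T(CT)^{2m}$.
\end{proof}

\begin{lmm}\label{smooth}
For each $t\le T$ there is a number $m_t\in[0,e^T]$ such that, for every
$x$,
\[
  \PP\bigl(|K^MF_t(x)-m_t|>e^{-d}\bigr)
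  \le d^{Cd}\bigl(\PP(\sigma\le t)+\varpi\bigr).
\]
\end{lmm}

\begin{proof}
Put $s_0=t\wedge T_0$ and $p_0=\PP(\sigma\le t)+\varpi$. For a function
$\Phi_s$ of the available set, write
\[
  u_s(y)=\Phi_s(A_s\setminus B(y))-\Phi_s(A_s),\qquad
  \cE_s=\int F_su_s^2 .
\]
If $\Phi_s(A_s)$ is a martingale, then $\cE_s$ is the rate of its
predictable quadratic variation.

\emph{After time $s_0$.} Take
$\Phi_s(A)=\Psi_s(A):=\EE(K^MF_t(x)\mid A_s=A)$ for $s\in[s_0,t]$. If
$\sigma>s_0$, then $e^t|A_s\cap B(v)|\le2e^{T-T_0}=d^{o(d)}$ for all
$v$. Removing $B(y)$ deletes $d^{o(d)}$ arrivals in expectation. By (G1)
it changes $d^{o(d)}$ cubes in expectation. Hence
\[
  |u_s(y)|\le d^{o(d)}\|K^M\|_\infty\le d^{-0.495d+o(d)} .
\]
The kernel $K^M$ has mass at most $e^{-d^{1.01}}$ outside the Euclidean
ball of radius $R$. If $y$ is at Euclidean distance more than $3R$ from
$x$, it follows that
\[
  |u_s(y)|\le e^T\bigl(e^{-d^{1.01}}+\PP(\cX\mid\cF_s)\bigr).
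\]
The ball of radius $3R$ has $F_s$-mass at most $d^{d/2+o(d)}$. By
Lemma~\ref{reach} and Doob's inequality,
$\sup_s\PP(\cX\mid\cF_s)\le d^{-5d}$ outside probability $d^{Cd}p_0$.
Thus, outside probability $d^{Cd}p_0$,
\begin{equation}\label{lip}
  \|u_s\|_\infty\le d^{-0.49d}\quad\text{and}\quad
  \cE_s\le d^{-0.48d}\qquad(s_0\le s\le t).
\end{equation}
By Freedman's inequality, $K^MF_t(x)$ is within $e^{-d}/2$ of
$\Psi_{s_0}$ outside probability $d^{Cd}p_0$.

\emph{Before time $s_0$.} Let $0\le\Phi_{s_0}\le1$ be arbitrary, and put
$\Phi_s(A)=\EE(\Phi_{s_0}(A_{s_0})\mid A_s=A)$. Write $y\sim z$ for
$z\in B(y)$. Let $H(y,z)=H(z,y)$ be the change in $u_s(y)$ when $B(z)$
is removed. For a fixed available set, the backward equation gives
\[
  \partial_su_s(y)=\int_{z\sim y}F_s(z)u_s(z)\,dz
  -\int_{z\not\sim y}F_s(z)H(y,z)\,dz .
\]
A cube at $z$ removes the points $y\sim z$ from the integral $\cE_s$,
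and adds $H(y,z)$ to $u_s(y)$ at the other points. The terms linear in
$H$ cancel, and the drift of $\cE_s$ equals
\begin{equation}\label{boch}
  \cE_s+\iint_{y\not\sim z}F_s(y)F_s(z)H(y,z)^2
  +\iint_{y\sim z}F_s(y)F_s(z)\bigl(2u_s(y)u_s(z)-u_s(y)^2\bigr).
\end{equation}

For $s<s_0$ we have $F_s=f_s$. Outside probability $p_0$, we have
$KF_s\le1+d^{-40}$ by \eqref{up}, and
$F_s^{1/2}KF_s^{1/2}\succeq-0.219$. The second bound follows from
Lemma~\ref{spec}, since $F_s\le(1+d^{-48})g_s$ off $\cD_s$, while the
contribution of $\cD_s$ is negligible by Schur's test. In this case
\eqref{boch} is at least $-0.44\,\cE_s$. In every case its modulus is at
most $d^{Cd}$. Gronwall's lemma now gives the Poincar\'e inequality
\begin{equation}\label{poin}
  \operatorname{Var}\Phi_{s_0}=\int_0^{s_0}\EE\cE_s\,ds
  \le Te^{0.44T}\,\EE\cE_{s_0}+d^{Cd}p_0 .
\end{equation}

\emph{Concentration.} We follow Gromov and Milman \cite{GM}. Let $m_t$
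be a median of $\Psi_{s_0}$; by translation invariance we can choose it
independently of $x$. Put $\alpha=d^{-d/100}$ and let $r\ge m_t$. Apply
\eqref{poin} to $\min\{1,(\Psi_{s_0}-r)_+/\alpha\}$. By \eqref{lip}, and
because $0.44+0.02<0.48$,
\[
  \PP(\Psi_{s_0}\ge r+\alpha)
  \le\tfrac12\PP(\Psi_{s_0}\ge r-\alpha)+d^{Cd}p_0 .
\]
Iterate this $d^2$ times, and treat the lower tail in the same way.
\end{proof}

\paragraph{Stability.}
We can now deal with the fourth condition.

\begin{prop}\label{stab}
$\PP(\sigma\le T)\le\varpi^{1/2}$.
\end{prop}

\begin{proof}
Assume the conclusions of Lemmas~\ref{first} and~\ref{spec}. Then only
(C4) can cause $\sigma\le T$. Put $\mathsf e=f-g(1-W)$. The definition
of $W$ becomes
\[
  \partial_tW=S-Y,\qquad Y=K(gW),\qquad
  S=1_{\cR}\,(Kg-1+K\mathsf e).
\]
Before $\sigma$ we have $|\mathsf e|\le\eta g$ on $\cR$, and
$|\mathsf e|\le4g+F1_{\cD}$ elsewhere. If no cube lies within $hd$ of
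$v$, then $\chi(B(v))\le\omega$, and (C2) and (C3) give
$|Kg-1|+K|\mathsf e|\le C\eta$ at $v$. The other points $v$ fill a
volume at most $\omega$ in any box, and there the same quantity is at
most $C$. Hence
\begin{equation}\label{source}
  \|S\|_\infty+\|K^2(g-1)\|_\infty+\|K^2\mathsf e\|_\infty\le C\eta .
\end{equation}

Fix $t$ and suppose that $\sigma>t$. By Lemma~\ref{smooth} and Markov's
inequality, outside probability $d^{Cd}(\PP(\sigma\le t)+\varpi)$, the
pairs $(x,s)$ with $s\le t$ and $|K^MF_s(x)-m_s|>e^{-d}$ have measure at
most $e^{-2T}$. Then $\int_0^t\|K^{M+1}F_s-m_s\|_\infty\,ds\le\eta$. Now
\[
  K^MY=K^{M+1}\bigl(g-F+(F-f)+\mathsf e\bigr).
\]
Let $\bar Y_s$ be the spatial mean of $Y_s$. By \eqref{source} and
Lemma~\ref{first},
\begin{equation}\label{flat}
  \int_0^t\|K^MY_s-\bar Y_s\|_\infty\,ds\le CT\eta .
\end{equation}

Put $q=\log^2d$. For a function $u$ of time and space, define
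\[
  \|u\|_*=\sup_{s,s'\le t}
  \Bigl(V^{-1}\int(1+g_{s'})|u_s|^q\Bigr)^{1/q}.
\]
Then $\|Ku\|_*\le2\|u\|_*$. Substituting $W=\int(S-Y)$ into $Y=K(gW)$
gives, for $s\le t$,
\begin{equation}\label{volt}
  Y_s=S'_s-\int_0^sKY_v\,dv,\qquad
  S'_s=K\Bigl(g_s\int_0^sS_v\,dv\Bigr)
  -\int_0^sK(g_s-1)K(g_vW_v)\,dv .
\end{equation}
The operator $u\mapsto K(g_s-1)K(g_vu)$ is bounded on $L^\infty$. By
Lemma~\ref{spec} it has norm at most $\omega^{1/9}$ between the weighted
$L^2$ spaces. The Riesz--Thorin theorem gives
\[
  \|S'\|_*\le CT\bigl(\eta+\omega^{2/(9q)}\|W\|_*\bigr).
\]
Averaging \eqref{volt} over space and solving the scalar equation gives
$|\bar Y_s|\le2\|S'\|_*$. Iterating \eqref{volt} $M$ times and using
\eqref{flat}, we obtain
\[
  \|W\|_*\le CT(\eta+\|Y\|_*)
  \le(CT)^{M+4}\bigl(\eta+\omega^{2/(9q)}\|W\|_*\bigr).
\]
Here $(CT)^{M+4}=e^{O(d^{0.99}\log d)}$, which is far smaller than
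$\omega^{-2/(9q)}$. Therefore $\|W\|_*\le\eta e^{o(d)}$. H\"older's
inequality gives $\|Y_s\|_\infty\le2V^{1/q}\|W\|_*$, and
$V^{1/q}=e^{o(d)}$. It follows that $\|W_t\|_\infty\le\eta^{0.9}$.

By \eqref{source} and Gronwall's lemma,
$\|W_s\|_\infty\le2\eta^{0.9}e^{2(s-t)}$ for $t\le s\le\sigma\wedge T$.
So (C4) survives for a further time $hd/30$. We have shown that
\[
  \PP\bigl(\sigma\le(t+hd/30)\wedge T\bigr)
  \le d^{Cd}\bigl(\PP(\sigma\le t)+\varpi\bigr).
\]
Starting from $t=0$, we reach $T$ in $O(\log d)$ steps. The total loss
is a factor $e^{O(d\log^2d)}$, which is less than $\varpi^{-1/2}$.
\end{proof}

\paragraph{The last cubes.}
We do not follow the process after time $T$. We bound instead every
packing that it could still produce.

\begin{prop}\label{last}
The largest number of non-overlapping cubes with centres in $A_T$ has
expectation at most $Ce^{0.389d}V$.
\end{prop}

\begin{proof}
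This number never exceeds $2^dV$, so we may ignore events of probability
$O(2^{-d})$. In particular we assume $\sigma>T$.

We define a second weight system $w$ on $[T_0,T]$. Its items are the
cells $c$ that meet a simple cluster. Each is placed at its centre, has
the box $B_c=\bigcap_{y\in c}B(y)$, and starts with weight
$e^{T_0-\ve d}T^{-d}$. Put $a=e^{-0.389d}$. The items of a cluster are
frozen when a cube lands in the cluster, or when their total active
weight exceeds $a$ at one of the times $T_0+1,T_0+2,\dots$. The active
weight in a ball of radius $r_0$ is then at most $e^2a$.

By \eqref{low}, an active item has $f_t(B_c)\ge1-d\ell-d^{-50}$. Since
$(T-T_0)d\ell=o(d)$, each item still active at time $T$ has weight
\begin{equation}\label{wmin}
  w_T(c)\ge e^{-(1-\gamma+2\ve)d-o(d)} .
\end{equation}

Partition $\TT$ into cubes of side $1/\lceil\log d\rceil$. A simple
cluster has initial weight at most $\omega_0$. Apply \eqref{mom} with
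$n=\lceil\log^2d\rceil$, using Lemma~\ref{holes}(d). Outside probability
$d^{-d}$, the initial weight in each of these cubes is at most its
volume. Hence $w_{T_0}(\varphi)\le\int\varphi^+$ for $\varphi\ge0$,
where $\varphi^+(y)$ is the supremum of $\varphi$ within
$\ell_\infty$-distance $1/\log d$ of $y$. By Lemma~\ref{scalar},
\begin{equation}\label{test}
  w_t(\varphi)\le2\int\varphi^++Cd^{20}a\|\varphi\|_\infty
  \qquad(T_0\le t\le T)
\end{equation}
simultaneously for any fixed family of $d^{Cd}$ functions. The functions
used below are bounded by products of one-dimensional functions. Passing
to $\varphi^+$, or moving a parameter $z$ to a grid point and enlarging
$B(z)$ accordingly, changes each one-dimensional integral by $o(1)$.

Put $b=1/2-\ell$, and let
\[
  p(x)=\prod_i\frac1b\Bigl(1-\frac{|x_i|}b\Bigr)_+,\qquad
  p_0=p\,1_{\{p\le e^{0.32d}\}} .
\]
The kernel $p-V^{-1}$ is positive semidefinite on $\TT$. We apply
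Lemma~\ref{matrix} to $H_t=w_t^{1/2}(V^{-1}-p_0)w_t^{1/2}$.

At time $T_0$, the largest eigenvalue of $H$ is at most the norm of
$w^{1/2}(p-p_0)w^{1/2}$. We have $p-p_0\le e^{-0.64d/3}p^{5/3}$ and
$\int p^{5/3}=(2^{2/3}\cdot\frac34+o(1))^d$. By Schur's test this norm
is at most $e^{-0.038d}$.

Next we bound $\|H_tP_z\|$. The constant part of the kernel is
negligible. For the other part, Schur's test bounds the square of the
norm by
\[
  \sup_c\sum_{c'}p_0(c-c')w_t(c')\sum_{c''\in B(z)}p_0(c'-c'')w_t(c'') .
\]
Apply \eqref{test} to the inner sum and then to the outer one. Note that
$a\|p_0\|_\infty\le e^{-0.069d}$. The supremum is at most
\[
  e^{o(d)}\bigl(\|p*p*1_{B(0)}\|_\infty+e^{-0.069d}\bigr).
\]
A sum of four independent uniform variables on $[-\frac14,\frac14]$ lies
in $[-\frac12,\frac12]$ with probability $11/12$. So the first term in
the bracket is $(11/12+o(1))^d\le e^{-0.087d}$. Thus
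$\|H_tP_z\|\le e^{-0.0345d+o(d)}$, and Lemma~\ref{matrix} gives
\[
  \lambda_{\max}(H_T)\le e^{-0.034d}.
\]

Now take any packing with centres in $A_T$. A cell contains at most one
centre. By Lemma~\ref{holes}(c), the expected number of cells meeting
non-simple clusters is at most $V$. By \eqref{test} the total weight is
at most $3V$. So at most $3V/a$ clusters were frozen for their weight,
and each of these holds at most one centre.

Every other centre lies in an item that is still active. Let $I$ be the
set of these items, one for each centre. Their positions are at mutual
$\ell_\infty$-distance at least $b$, and $p_0(0)=0$. Hence $p_0$
vanishes on $I\times I$. Testing $H_T$ on the vector $w_T^{-1/2}1_I$
gives
\[
  |I|^2/V\le e^{-0.034d}\sum_{c\in I}1/w_T(c).
\]
By \eqref{wmin},
$|I|/V\le e^{(1-\gamma+2\ve-0.034+o(1))d}\le e^{0.389d}$, since
$1-\gamma<0.42279$.
\end{proof}

\paragraph{Proof of the theorems.}
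Let $t<\sigma\wedge T$. By \eqref{low}, \eqref{up} and
Lemma~\ref{first}, the spatial mean of $F_t$ is $1+O(d^{-40})$. By
Proposition~\ref{stab}, the expected number of cubes per unit volume of
$\TT$ at time $t\in[\log2,T]$ is therefore $(1+o(1))t$.

Generate the packing of a large box from the same kind of Poisson
process. Tile the box by translates of a cube $\Omega$ of side
$d^2/4-1$. The tiles near the boundary are negligible as the box grows.
For any other tile, compare the process with the one on the torus formed
from the concentric cube of side $d^2$. Trace backwards a discrepancy
that occurs before time $T$ within $\ell_\infty$-distance $1$ of the
tile. This yields a dependency path on the torus that starts near the
seam, and so has at least $d^2/4$ vertices. By (G2), this has
probability at most $2\varpi$.

At time $t$, the number of trials per cube volume is
$\tau=2^{-d}(e^t-1)$, and $e^T>d^d+1$. This proves Theorem~\ref{thm2},
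and with it the lower bound in Theorem~\ref{thm1}.

The cubes that land in a tile after time $T$ form a packing with centres
in $A_T\cap\Omega$. The torus contains $4^d$ translates of $\Omega$ at
mutual $\ell_\infty$-distance at least $1$, and they fill a fraction
$1-o(1)$ of it. Packings in these translates combine into a single
packing. By translation invariance and Proposition~\ref{last},
\[
  2^d\theta_d\le(1+o(1))T+Ce^{0.389d}.
\]
Since $e^{0.389}/2<0.74$, Theorem~\ref{thm1} follows.\qed

\section*{Appendix. Martingale bounds for weight systems}

We use Freedman's inequality \cite{Fre} in the following form. Suppose a
martingale starts at $0$ and has upward jumps at most $b\ge0$. The
probability that it reaches $x$ while its predictable quadratic
variation is at most $v$ is at most $\exp(-x^2/(2v+2bx))$.

A \emph{weight system} on $[t_0,T]$ consists of a measure space of
items. Each item has a position $y\in\TT$, a box $B_y\subset B(y)$ and a
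weight $w_t(y)\ge0$. While an item is active, its weight grows at the
relative rate $f_t(B_y)$. If a regular cube lands in $B_y$ while the
item is active, its weight drops to $0$. An item may also be frozen at
any stopping time. In both cases it ceases to be active. Each $w_t(y)$
is a martingale. We write $w_t(\varphi)=\int\varphi\,w_t$, and $P_z$ for
the projection onto the active items with $z\in B_y$. By \eqref{up},
$f_t(B_y)\le2$ before $\sigma$.

\begin{lmm}\label{scalar}
Suppose that before $\sigma$ the active weight in every ball of radius
$r_0$ is at most $a$. Let $0\le\varphi\le1$ be $\cF_{t_0}$-measurable.
Outside probability $e^{-d^4}$,
\[
  w_t(\varphi)\le2w_{t_0}(\varphi)+d^{20}a
  \qquad\text{for all }t\le\sigma\wedge T .
\]
\end{lmm}

\begin{proof}
The martingale $w_t(\varphi)$ has only downward jumps. Its predictable
quadratic variation grows at rate
\[
  \iint\varphi(y)\varphi(y')\,w_t(y)w_t(y')\,f_t(B_y\cap B_{y'}),
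\]
the integral being over active items. By \eqref{up}, the last factor is
at most $d^{-30}$ when $\|y-y'\|>r_0$. Put
$x=w_{t_0}(\varphi)+d^{20}a/2$. Until $w_t(\varphi)$ reaches $2x$, the
quadratic variation is at most $T(4x^2d^{-30}+4xa)\le x^2d^{-18}$. Apply
Freedman's inequality with $b=0$.
\end{proof}

The second lemma adapts the trace-exponential method (see \cite{Tro}) to
random compressions of a matrix.

\begin{lmm}\label{matrix}
Let $k$ be a symmetric kernel of rank $N\le e^{d^4}$, and put
$H_t=w_t^{1/2}kw_t^{1/2}$. Suppose that
$\lambda_{\max}(H_{t_0})\le\beta$ with $\beta\ge0$. Suppose also that
$\|H_tP_z\|\le\delta$ for all $z$ before a stopping time
$\sigma'\le\sigma\wedge T$. Outside probability $e^{-d^4}$,
\[
  \lambda_{\max}(H_t)\le\beta+d^{12}\bigl(\delta+\sqrt{\beta\delta}\bigr)
  \qquad\text{for all }t\le\sigma' .
\]
\end{lmm}

\begin{proof}
Put $\alpha=d^{12}(\delta+\sqrt{\beta\delta})$ and
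$\vartheta=d^5/\alpha$, so that $\vartheta\delta\le1$. Let
\[
  \Theta=2N+\tr(e^{\vartheta H}-1).
\]
A regular cube at $z$ replaces $H$ by $(1-P)H(1-P)$, where $P=P_z$. This
operator has the same nonzero spectrum as $H-HP$. Expand
$\tr(e^{\vartheta(H-HP)}-1)$ in a Dyson series. The term of order one is
$-\vartheta\tr(PHe^{\vartheta H})$. The term of order $r\ge2$ is
$(-\vartheta)^r/r!$ times an average of expressions
\begin{equation}\label{dyson}
  \tr\prod_{i\le r}\bigl(PHe^{a_i\vartheta H}P\bigr),
  \qquad a_i>0,\quad\sum_ia_i=1 .
\end{equation}

Let $L=|H|^{1/2}P$, so that $\|L\|^2\le\|HP\|\le\delta$. For a
contraction $U$, an operator $X\succeq0$ and $p\ge1$, Jensen's
inequality gives $\tr(U^*XU)^p\le\tr U^*X^pU$. Hence, in Schatten norms,
\[
  \|PHe^{a\vartheta H}P\|_{1/a}
  \le\|L^*e^{a\vartheta H}L\|_{1/a}
  \le\delta^{1-a}\bigl(\tr P|H|e^{\vartheta H}\bigr)^a .
\]
By H\"older's inequality, \eqref{dyson} has modulus at most
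$\delta^{r-1}\tr(P|H|e^{\vartheta H})$. The terms of order at least two
therefore add up to at most $\vartheta^2\delta\tr(P|H|e^{\vartheta H})$.

The operator $\int f_t(z)P_z\,dz$ is multiplication by the growth rate
of the weights. So the terms of order one cancel the continuous growth
of $\Theta$ exactly. While $\lambda_{\max}(H)\le\beta+\alpha$, the drift
of $\Theta$ is thus at most
\[
  2\vartheta^2\delta\tr(|H|e^{\vartheta H})
  \le4\vartheta^2\delta(\beta+\alpha)\Theta\le\Theta/T .
\]
Initially $\Theta\le3Ne^{\vartheta\beta}$. If $\lambda_{\max}(H)$
reaches $\beta+\alpha$, then $\Theta\ge e^{\vartheta\beta+d^5}$. The
maximal inequality for the supermartingale $e^{-t/T}\Theta$ completes
the proof.
\end{proof}

\end{document}
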